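# A stable limit theorem for the partial quotients of interval exchange transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of continued fraction digits of a random number are attracted to a totally skewed 1-stable law. For interval exchange transformations the digits are replaced by the Zorich times, the lengths of the runs in the Rauzy–Veech algorithm. We show that in every genus their partial sum process converges to a 1-stable Lévy process. The centering is $cn\log n$, with $c$ expressed through the area Siegel–Veech constant. Convergence holds in Skorohod's $M_1$ topology. It holds in the $J_1$ topology if and only if a typical surface in the stratum has no two parallel cylinders. The proof goes through a Poisson cluster limit for the large digits, which also gives the law of the largest one.

*Keywords:* interval exchange, Rauzy–Veech induction, stable process, point process, Siegel–Veech constant.

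## 1. Introduction

Take an exchange of $d$ intervals with random lengths and apply the Rauzy–Veech induction [22, 25]. Each step is of one of two types. Let $Z_1,Z_2,\dots$ be the lengths of the successive runs of steps of equal type, and put $S_n=Z_1+\dots+Z_n$. Thus $S_n$ counts the Rauzy–Veech steps contained in $n$ steps of Zorich's accelerated algorithm [29]. We determine the limit law of the process

$$
V_n(t)=\frac{S_{\lfloor nt\rfloor}-c\lfloor nt\rfloor\log n}{n},\qquad t\in[0,1],
$$

where $c>0$ depends only on the Rauzy class.

For $d=2$ the $Z_k$ are the digits of the regular continued fraction, and $c=1/\log2$. Here the theory is classical. Khinchin [18] showed that $S_n/(n\log n)\to c$ in probability, and Lévy [19] obtained the stable limit of $V_n(1)$. The Poisson law for large digits goes back to Doeblin [11], the law of the maximum is due to Galambos [17], and Diamond and Vaaler [10] proved a trimmed strong law. Stable limit theorems for Gibbs–Markov maps, including functional ones, are given by Aaronson and Denker [1] and Tyran-Kamińska [24].

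In higher genus, Zorich [29] constructed a finite invariant measure for the accelerated algorithm. Decay of correlations and central limit theorems for regular observables were established by Bufetov [7], Avila, Gouëzel and Yoccoz [5], and Avila and Bufetov [4]. Hitting times of small balls were studied by Aimino, Nicol and Todd [2]. These results do not cover the non-integrable digits. The closest work concerns Teichmüller geodesics. Gadre, Maher and Tiozzo [16] showed that cusp excursions accumulate at superlinear speed, and Gadre [14, 15] proved trimmed strong laws for excursions and for twists in cylinders. As far as we know, no limit distribution for $S_n$ has been obtained in any genus $g\ge2$.

Our main result is that $V_n$ converges to a totally skewed 1-stable Lévy process. Two features are absent when $d=2$. First, a cylinder produces a digit that is asymptotically an integer multiple of its twist, and the multiplier depends on how the base interval lies in the surface. Second, large digits can occur in clusters, because a typical surface may contain parallel cylinders. For the passage from clusters to sums we use the point process method of Davis and Hsing [9], in the $M_1$ form given by Basrak, Krizmanić and Segers [6]. For $M_1$ limits obtained by inducing, see also Melbourne and Zweimüller [21].

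Section 2 identifies the large digits with cylinders. Section 3 proves the point process limit. The functional limit theorem is proved and discussed in Section 4, and Section 5 contains examples. The letter $K$ denotes constants whose value may change.

## 2. Digits and cylinders

### 2.1. Rauzy–Veech induction

We recall some standard facts; see [25, 27, 29]. An interval exchange is given by a length vector $\lambda$ and an irreducible pair $\pi$ of orderings, top and bottom, of $d$ letters.

A step of the induction compares the last intervals of the two rows. The longer one is the *winner*, and its row is the *type* of the step. The domain is shortened by the length of the loser, and the map is replaced by its first return map.

A *run* is a maximal string of steps of one type. It has a single winner $\alpha$. The letters that follow $\alpha$ in the other row form a set $\mathcal J$, and they lose in cyclic order. If $s$ is their total length, then

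$$
\bigl|Z_1-|\mathcal J|\lambda_\alpha/s\bigr|\le|\mathcal J|. \tag{2.1}
$$

The Zorich map performs one run and renormalizes. It has an ergodic, absolutely continuous invariant probability measure $\mu$.

A suspension datum $\tau$ ranges over a polyhedral cone and determines heights $h_\alpha>0$ linearly. Gluing the rectangles $\lambda_\alpha\times h_\alpha$ gives a translation surface $M$ with singular set $\Sigma$. The domain of the exchange becomes the *base interval*, an initial segment of a horizontal separatrix $\sigma$. There are $d-1$ separatrices in each oriented direction.

On triples $(\lambda,\pi,\tau)$ the induction is invertible and does not change $(M,\sigma)$. It adds the height of the winner to that of the loser. The type of the preceding step is determined by the sign of $\sum\tau_\alpha$.

We fix a Rauzy class. We assume that either $d=2$ or no point of $\Sigma$ is removable. The surfaces of area one then lie in a connected component $\mathcal H$ of a stratum, with Masur–Veech probability measure $m$. Put

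$$
g_t(x,y)=(e^tx,e^{-t}y),\qquad u_p(x,y)=(x+py,y).
$$

The triples of area one, modulo the induction, carry the flow $g_t$ and an ergodic invariant probability measure of Lebesgue class. Let $\widetilde m$ be its image on the pairs $(M,\sigma)$. This measure projects to $m$ and has a bounded, $g_t$-invariant density with respect to the lift of $m$. By the Mautner phenomenon, $\widetilde m$ is also invariant under the shears $u_p$.

### 2.2. Blocks

Avila, Gouëzel and Yoccoz [5, Section 4] construct a cross-section of the flow from a loop $\gamma_*$ in the Rauzy diagram with positive matrix. The section is visited when the past of the induction ends with $\gamma_*$ and its future begins with $\gamma_*$. These visits cut the path of the induction into blocks $\xi_j$, $j\in\mathbb Z$.

Write $\mathrm P$ and $\mathrm E$ for the invariant probability on the section and its expectation. We use three properties of the construction.

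**(B1)** The return time $r$ is bounded below by a positive constant and has an exponential moment.

**(B2)** On the section, with base interval of length one, all lengths and heights lie in $[K^{-1},K]$.

**(B3)** The blocks are the itinerary of a uniformly expanding Markov map with full branches and bounded distortion. In particular, $(\xi_j)$ is stationary and $\psi$-mixing, with $\psi(1)<\infty$ and exponentially decreasing $\psi(k)$.

Assign each run to the block containing its first step. Let $N_j$ be the number of runs of block $j$, and let $Y_{j,1},\dots,Y_{j,N_j}$ be their lengths. These are functions of $\xi_j$, because $\gamma_*$ contains steps of both types.

By (B2) and monotonicity, all heights during block $0$ lie in $[K^{-1},Ke^r]$, in the units of its starting point.

**Lemma 2.1.** *We have $N_0\le K(1+r)$. Hence $N_0$ has an exponential moment.*

An estimate of this kind is used in [4]. We include a short proof.

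*Proof.* Let $H_k$ be the height of the winner of the $k$th run. That letter is the first loser of the next run. The first step of the next run therefore multiplies the product of all heights by $1+H_{k+1}/H_k$.

Among $d+1$ consecutive runs, two have the same winner. Since heights never decrease, $H_{k+1}\ge H_k$ holds at least once between these two. So the product of the heights at least doubles within every $d+1$ runs. Within the block it stays between $K^{-d}$ and $(Ke^r)^d$. ∎

Put $\bar N=\mathrm EN_0$ and $\chi=\mathrm Er/\bar N$. Thus $\chi$ is the mean Teichmüller time per Zorich step. The ergodic theorem gives, for $f\ge0$,

$$
\mathrm E\sum_l f(Y_{0,l})=\bar N\int f(Z_1)\,d\mu. \tag{2.2}
$$

We also use the *exchange formula* for suspension flows. Suppose that countably many objects with nonnegative weights are attached to each orbit, and that each object is labelled, equivariantly, by a block and by a time. Then the mean weight per block is $\mathrm Er$ times the mean weight per unit of time.

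### 2.3. Long runs

Suppose that $M$ has no horizontal or vertical saddle connection, and parametrize $\sigma$ by length. Call $\ell>0$ a *record* if some vertical separatrix, upward or downward, reaches $\sigma(\ell)$ without having met $\sigma((0,\ell))$.

The discontinuities of the exchange and of its inverse are the first hits of the vertical separatrices on the base interval. A step of the induction cuts the interval at the largest of these hits. The successive lengths of the base interval are therefore exactly the records, in decreasing order. The type of a step is determined by the orientation of the separatrix that produces the record.

All cylinders are taken to be maximal. For a cylinder $C$ of area $A(C)$ and core holonomy $(x,y)$, $y>0$, define the twist

$$
w(C)=A(C)/|xy|.
$$

Let $\sigma((\ell^-,\ell^+))$ be the first crossing of $C$ by $\sigma$. It goes from the left boundary to the right boundary and has length $A(C)/y$.

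Let $J(C)$ be the number of vertical separatrices that enter $C$ from its right boundary before meeting $\sigma((0,\ell^-])$. Some vertical separatrix starts from that boundary into $C$, so $1\le J(C)\le d-1$. Both $w(C)$ and $J(C)$ are invariant under $g_t$.

Call a run *long* if it has more than $4d$ steps.

**Lemma 2.2.** *There is an injective map from long runs to cylinders. Its image contains every cylinder whose twist exceeds a constant depending only on $d$. If a run is mapped to $C$, then $w(C)>2$, and the length $Y(C)$ of the run satisfies*

$$
|Y(C)-J(C)w(C)|\le K. \tag{2.3}
$$

*Moreover, $y$ is the height of the winner, and the base interval at the start of the run has length within $|x|$ of $\ell^+$.*

*Proof.* For a cylinder $C$ with $w(C)>2$, put $I(C)=(\ell^-+|x|,\ell^+)$.

A vertical separatrix entering $C$ from the left first meets the crossing within $|x|$ of $\ell^-$. It produces no record in $I(C)$. A separatrix entering from the right meets the crossing along a decreasing progression of step $|x|$, which begins within $|x|$ of $\ell^+$ and ends within $|x|$ of $\ell^-$. It produces records in $I(C)$ precisely when it is counted by $J(C)$, and only on its first passage. Hence $I(C)$ contains $J(C)w(C)+O(d)$ records, and they all belong to one run.

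Conversely, take a long run, say of top type; the other type is symmetric. Let it start with base length $\ell$ and winner $\alpha$, and let $s$ be as in (2.1). Then $\lambda_\alpha>3s$. The exchange translates $(\ell-\lambda_\alpha,\ell)$ by $-s$.

Through each point of $(\ell-\lambda_\alpha,\ell-s)$ there is therefore a closed geodesic of holonomy $(s,h_\alpha)$ inside the rectangle of $\alpha$. These geodesics lie in a cylinder $C$. Each meets the base interval only once, so $(\ell-\lambda_\alpha,\ell-s)$ is contained in the first crossing of $C$. In particular, $w(C)>2$.

All but at most $2d$ records of the run lie in $(\ell-\lambda_\alpha+s,\ell-s)\subset I(C)$. So this run is the one containing the records in $I(C)$. This proves injectivity and (2.3). It also gives $\ell^+-s\le\ell\le\ell^++s$.

Finally, let $w(C)$ be large. The run containing the records in $I(C)$ is long, and is mapped to some cylinder $C'$. More than $d$ consecutive records lie in $I(C)\cap I(C')$. Two of them are successive hits of one separatrix, and these determine the core holonomy of both cylinders. Thus $C$ and $C'$ are parallel and intersect, so they coincide. ∎

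Set $Y(C)=0$ if no long run is mapped to $C$. On a surface of area one, the lemma gives

$$
Y(C)\le\frac K{|xy|}\,1_{\{|xy|\le1\}}. \tag{2.4}
$$

Call $M$ *generic* if parallel saddle connections always have proportional classes in $H_1(M,\Sigma;\mathbb R)$. This property is $\mathrm{SL}(2,\mathbb R)$-invariant. It holds almost everywhere, since its failure imposes one of countably many nontrivial quadratic equations on the period coordinates.

The next lemma shows that the multiplier $J$ stabilizes as the twist grows. The cyclic arrangement in its proof is that of Eskin, Masur and Zorich [13].

**Lemma 2.3.** *Let $M$ be generic, without horizontal saddle connections, and let $C$ be a vertical cylinder. There are integers $\kappa^\pm(C)\in[1,d-1]$ such that $J(u_pC)=\kappa^\pm(C)$ for all sufficiently small $p$ of sign $\pm$ for which $u_pM$ has no vertical saddle connection.*

*Proof.* Cut $M$ along all its vertical saddle connections, and let $q$ be their number. Their classes span a line, so the linear relations between them form a space of dimension $q-1$. These relations are exactly the boundaries of linear combinations of the complementary components. There are therefore $q$ components.

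Each component has a left and a right boundary, because its boundary has total holonomy zero. The dual graph is thus connected, has $q$ vertices and $q$ edges, and has an incoming and an outgoing edge at every vertex. It is a directed cycle.

Label the components $M_0,\dots,M_{q-1}$ in the order in which $\sigma$ visits them. Each is a cylinder or is minimal for the vertical flow. Let $C=M_k$. Before entering $C$, the separatrix $\sigma$ visits exactly $M_0,\dots,M_{k-1}$.

The vertical separatrices of $u_pM$ correspond to almost vertical separatrices of $M$. Only those drifting to the left can contribute to $J$. For small $p$ of a fixed sign, the component in which each of them starts does not depend on $p$.

A separatrix starting in $M_i$ with $i\ge k$ passes through $M_i,M_{i-1},\dots$ and enters $C$ from the right. It is counted by $J$.

Now let a separatrix start in $M_i$ with $i<k$. As $p\to0$, it follows, for an arbitrarily long time, the left side of a vertical broken line that makes the angle $\pi$ on its left at each singularity. There are two cases.

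- The broken line consists entirely of saddle connections. Then it is periodic and $M_i$ is a cylinder, which $\sigma$ crosses completely.
- The broken line ends with a separatrix that is dense in $M_i$.

In both cases, for small $p$, our separatrix meets $\sigma((0,\ell^-])$ before leaving $M_i$, and it is not counted.

Thus $\kappa^\pm(C)$ is the number of leftward separatrices starting in $M_k,\dots,M_{q-1}$. ∎

## 3. Point process convergence

### 3.1. The cluster measure

A *family* is the nonempty set of all cylinders in one direction. It has at most $d-1$ members. On a generic surface their cores have proportional primitive homology classes, and hence a common holonomy $(x,y)$ with $y>0$. For a family $F$, write $p_F=xy$.

Let $L_R(M)$ be the number of families whose holonomy has length at most $R$. Athreya, Cheung and Masur [3] proved that the number of saddle connections of bounded length belongs to $L^2(m)$. Hence $L_1\in L^2(m)$. A disc of radius $R\ge1$ is covered by $O(R^2)$ images of the unit disc under $\mathrm{SL}(2,\mathbb R)$. By invariance of $m$,

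$$
\int L_R^2\,dm\le KR^4,\qquad R\ge1. \tag{3.1}
$$

We now apply Veech's invariance argument [26] to families with marks. Equip the triples $\omega=(M,\sigma,F)$ with $\widetilde m$ and counting measure on $F$. This measure is invariant under the group generated by $g_t$ and $u_p$. That group acts simply transitively on the half-plane $y>0$ and preserves area.

Consequently there is a measure $\rho$ on the triples with holonomy $(0,1)$ such that, for every $g_t$-invariant $\Phi\ge0$,

$$
\int\sum_{F:\,1\le y<e}\Phi(M,\sigma,F)\,d\widetilde m
=\iint_{\mathbb R}\Phi(u_p\omega)\,dp\,\rho(d\omega). \tag{3.2}
$$

The left side is the mean weight per unit of time when each family is labelled by the time at which $y=1$.

The measure $\rho$ is finite by (3.1). It is nonzero because every surface contains a cylinder [20]. The hypotheses of Lemma 2.3 on $M$ are invariant under the group, so they hold $\rho$-almost everywhere.

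List the cylinders of a family in the order in which $\sigma$ visits them, and put

$$
a^\pm(\omega)=\bigl(\kappa^\pm(C)A(C)\bigr)_{C\in F},
\qquad
Q=\chi\,(a^+_*\rho+a^-_*\rho).
$$

Then $Q$ is a finite measure on vectors $a=(a_l)$ with at most $d-1$ entries, all positive and bounded. With $|a|=\sum_l a_l$, define

$$
c=\int|a|\,Q(da),\qquad \theta=\frac1c\int\max_l a_l\,Q(da). \tag{3.3}
$$

We have $0<c<\infty$ and $0<\theta\le1$. Moreover, $\theta=1$ exactly when almost every surface in $\mathcal H$ has no two parallel cylinders.

**Lemma 3.1.** *As $n\to\infty$, $\mu(Z_1>n)\sim c/n$. Let $f\ge0$ be continuous on $(0,\infty]$ and vanish on some interval $(0,\varepsilon]$. Give a family the weight $1-\exp\{-\sum_{C\in F}f(Y(C)/n)\}$. Then $n$ times the mean weight per block converges to $\bar N\Lambda(f)$, where*

$$
\Lambda(f)=\iint_0^\infty\bigl(1-e^{-\sum_l f(a_l/u)}\bigr)\,du\,Q(da).
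$$

*Proof.* Use the exchange formula and substitute $p=u/n$ in (3.2). By Lemmas 2.2 and 2.3, for almost every $(\omega,u)$,

$$
Y(u_{u/n}C)/n\longrightarrow\kappa^{\operatorname{sign}u}(C)A(C)/|u|.
$$

By (2.4), the integrand vanishes for $|u|>K/\varepsilon$. Dominated convergence and the identity $\mathrm Er/\chi=\bar N$ prove the second assertion.

The same computation with the weight $\#\{C\in F:Y(C)>n\}$ gives the limit $\bar Nc$. The first assertion then follows from (2.2). ∎

### 3.2. Pairs of families

We next show that two families rarely make large contributions to the same block. The weights in the estimate are chosen so that it also controls the small digits. Put

$$
\varphi_n(p)=\min(n,|p|^{-1})\,1_{\{|p|\le1\}},
\qquad
D_n=\sum_{F\ne F'}\varphi_n(p_F)\varphi_n(p_{F'}),
$$

where the sum is over pairs of families that both have a long run in block $0$.

**Lemma 3.2.** *As $n\to\infty$, $\mathrm ED_n=o(n)$.*

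*Proof.* We have $D_n\le n^2N_0^2$. By (B1) and Lemma 2.1, the event $r>B\log n$ contributes $o(1)$ if $B$ is large enough. On its complement, Lemma 2.2 and the bounds on the heights show that the two vertical holonomies have ratio at most $Kn^B$.

Order each pair so that $y\le y'$. By the exchange formula, it suffices to bound

$$
\int\sum_{F:\,1\le y<e}\ \sum_{F'\ne F:\,1\le y'/y\le Kn^B}
\varphi_n(p_F)\varphi_n(p_{F'})\,dm. \tag{3.4}
$$

Consider the mean counting measure of the pairs $(v,v')$ of holonomies of distinct families, taken with both signs. It is locally finite by (3.1), is $\mathrm{SL}(2,\mathbb R)$-invariant, and is carried by linearly independent pairs. Write

$$
v=(x,y),\qquad v'=sv+t(-1/y,0),
$$

so that $t=\det(v,v')$. On each level set $t\ne0$ the group acts simply transitively, with invariant measure $dv\,ds$. The counting measure therefore has the form $dv\,ds\,\nu(dt)$, where $\nu(\{0\})=0$.

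Apply (3.1) to the set $v\in[R,2R]^2$, $s\in[1,2]$, $|t|\le R^2$. This gives

$$
\nu([-T,T])\le KT,\qquad T\ge1. \tag{3.5}
$$

If $p=xy$, then $x'y'=s^2p-st$ and $dv=dp\,dy/y$. Thus (3.4) equals

$$
\int_1^{Kn^B}\!\int I(s,t)\,\nu(dt)\,ds,
\qquad
I(s,t)=\int\varphi_n(p)\varphi_n(s^2p-st)\,dp.
$$

Hölder's inequality yields

$$
I(s,t)\le s^{-4/3}\|\varphi_n\|_3\|\varphi_n\|_{3/2}\le Kn\,s^{-4/3}.
$$

For $\delta>0$, the region $|t|<\delta$ therefore contributes at most $Kn\,\nu((-\delta,\delta))$.

For the remaining region, note that $I(s,t)=0$ unless $|t|\le2s$. Also, either $|p|\ge|t|/(2s)$ or $|s^2p-st|\ge s|t|/2$. Since $\|\varphi_n\|_1\le K\log n$, it follows that

$$
I(s,t)\le\frac{K\log n}{s|t|}.
$$

By (3.5), the region $|t|\ge\delta$ contributes $O_\delta(\log^3n)$. Divide by $n$, let $n\to\infty$, and then let $\delta\downarrow0$. ∎

### 3.3. The limit of the large digits

Let $\sum_i\delta_{(T_i,U_i,A_i)}$ be a Poisson process with intensity $dt\,du\,Q(da)$, where $t,u>0$. Write $A_{il}$ for the entries of $A_i$.

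**Theorem 3.3.** *Let $\pi$ belong to the Rauzy class, and let $\lambda$ have an absolutely continuous distribution. Then, on $[0,\infty)\times(0,\infty]$,*

$$
\sum_{k\ge1}\delta_{(k/n,\,Z_k/n)}
\ \xrightarrow{d}\
\sum_i\sum_l\delta_{(T_i,\,A_{il}/U_i)}.
$$

*In particular, the probability that $\max_{k\le n}Z_k\le nx$ tends to $e^{-\theta c/x}$ for every $x>0$.*

*Proof.* We first reduce to the stationary case. Almost every $\lambda$ reaches the section after finitely many steps, and its law there is absolutely continuous. Approximate the density in $L^1$ by a function of finitely many blocks. By (B3), the law of the distant future is then close in total variation to the stationary law. Deleting a tight number of initial digits does not affect the limit. We may therefore work under $\mathrm P$ and number the runs from the beginning of block $0$.

Let $f$ and $\varepsilon$ be as in Lemma 3.1. We claim that

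$$
n\,\mathrm E\Bigl[1-\exp\Bigl\{-\sum_l f(Y_{0,l}/n)\Bigr\}\Bigr]\longrightarrow\bar N\Lambda(f). \tag{3.6}
$$

Call a run *big* if it is longer than $\varepsilon n$. Lemma 3.1 gives the limit in (3.6) when big runs are grouped by families instead of blocks. All weights are at most one, and a family has at most $d-1$ runs. It suffices to show that the following two discrepancies have mean frequency $o(1/n)$ per block.

*Two families have big runs in one block.* By (2.4), each of them has $\varphi_n(p_F)\ge K_\varepsilon^{-1}n$. The mean number of such pairs is at most $K_\varepsilon^2n^{-2}\mathrm ED_n=o(1/n)$.

*One family has big runs in two blocks.* The ratios $\ell^+(C)/\ell^+(C')$ within a family are invariant under $g_t$ and $u_p$. By (3.2) and (2.4), the families that have a big run and for which one of these ratios exceeds $B$ have frequency at most $\eta(B)/n$, where $\eta(B)\to0$ as $B\to\infty$.

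For the other families, Lemma 2.2 shows that the base lengths at the starts of their long runs have ratios at most $3B$. By (B1), the corresponding blocks are within a bounded distance, depending on $B$. A given block contains a big run with probability $O(1/n)$, by (2.2) and Lemma 3.1. By (B3), pairs of such blocks within bounded distance have frequency $O_B(n^{-2})$. Apart from the first kind of discrepancy, distinct families give distinct pairs. Letting $B\to\infty$ proves (3.6).

Now take a continuous, compactly supported $f\ge0$ on $[0,\infty)\times(0,\infty]$, and put

$$
G_j=1-\exp\Bigl\{-\sum_l f(j\bar N/n,Y_{j,l}/n)\Bigr\}.
$$

Only $O(n)$ of these variables are nonzero, and $\mathrm EG_j\le K/n$. By (3.6) and uniform continuity,

$$
\sum_j\mathrm EG_j\longrightarrow\int\Lambda(f(t,\cdot))\,dt.
$$

Expand $\mathrm E\prod_j(1-G_j)$. By (B3), the term of order $k$ is bounded by $K^k/k!$. For fixed $k$, tuples with two indices within a fixed distance contribute $O(1/n)$. For the other tuples, the expectation factorizes up to a relative error that tends to zero with that distance. Hence

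$$
\mathrm E\prod_j(1-G_j)\longrightarrow\exp\Bigl\{-\int\Lambda(f(t,\cdot))\,dt\Bigr\}.
$$

This is the Laplace functional of the asserted limit. Finally, by the law of large numbers for $(N_j)$, the index of every run of block $j$ is $j\bar N+o(n)$, uniformly for $j=O(n)$. So $j\bar N/n$ may be replaced by $k/n$.

The statement about the maximum follows from (3.3). ∎

## 4. Functional limit theorem

The $M_1$ topology on $D[0,1]$ compares the completed graphs of paths. It allows several nearby jumps in the same direction to merge into one, which the $J_1$ topology does not. Its metric is bounded by the uniform distance, and addition of a continuous function is a continuous operation; see Whitt [28, Chapter 12].

### 4.1. The centering

Put $b(u)=\int Z_11_{\{Z_1\le u\}}\,d\mu$. Lemma 3.1 gives $b(u)\sim c\log u$. An explicit centering needs the next term.

**Lemma 4.1.** *There is a constant $c_0$ such that $b(u)=c\log u+c_0+o(1)$.*

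*Proof.* Up to normalization, $\mu$ is the projection to $(\lambda,\pi)$ of Lebesgue measure on the following set of triples [27, 29]: the base length is one, the area is at most one, and the preceding step has the type opposite to the next step.

Fix $\pi$ and a type, and let $v(u)$ be the $\mu$-measure of the corresponding set $\{\lambda_\alpha>us\}$, $u\ge1$. This is the finite volume of a member of a semialgebraic family.

By Comte, Lion and Rolin [8], such a volume is a polynomial in globally subanalytic functions of $u$ and their logarithms. Puiseux expansion at infinity gives an expansion of $v(u)$ in decreasing powers of $u^{1/q}$, for some integer $q$, whose coefficients are polynomials in $\log u$.

By (2.1) and Lemma 3.1, $uv(u)$ is bounded. It must therefore equal a constant plus $O(u^{-\eta})$ for some $\eta>0$. Sum over the finitely many permutations and types, and use (2.1) again. This gives

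$$
\mu(Z_1>u)=c/u+O(u^{-1-\eta})
$$

for some $\eta>0$. Integration by parts proves the lemma. ∎

### 4.2. Main theorem

**Theorem 4.2.** *Let $\pi$ be irreducible, with $d=2$ or with no removable singularities, and let $\lambda$ have an absolutely continuous distribution. Let $c$ be given by (3.3). Then*

$$
V_n\xrightarrow{d}V
$$

*in $D[0,1]$ with the $M_1$ topology. The limit is the 1-stable Lévy process with*

$$
\mathrm Ee^{izV(1)}
=\exp\Bigl\{i\beta z+c\int_0^\infty\bigl(e^{izx}-1-izx1_{\{x\le1\}}\bigr)\frac{dx}{x^2}\Bigr\},
$$

*where*

$$
\beta=c_0-\int\sum_l a_l\log\frac{|a|}{a_l}\,Q(da).
$$

*The convergence holds in the $J_1$ topology if and only if almost every surface in $\mathcal H$ has no two parallel cylinders.*

*Proof.* As in Theorem 3.3, we may work under $\mathrm P$. For $0<\varepsilon<1$, put

$$
\begin{aligned}
V_n^\varepsilon(t)&=\frac1n\sum_{k\le nt}\bigl(Z_k1_{\{Z_k>\varepsilon n\}}-b(n)+b(\varepsilon n)\bigr),\\
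W_n^\varepsilon(t)&=\frac1n\sum_{k\le nt}\bigl(Z_k1_{\{Z_k\le\varepsilon n\}}-b(\varepsilon n)\bigr).
\end{aligned}
$$

By Lemma 4.1, uniformly in $t$,

$$
V_n(t)=V_n^\varepsilon(t)+W_n^\varepsilon(t)+c_0t+o(1). \tag{4.1}
$$

*Large digits.* Consider the map that sends a point measure $\sum\delta_{(t_i,x_i)}$ with positive marks to the path $t\mapsto\sum_{t_i\le t}x_i1_{\{x_i>\varepsilon\}}$. By [6, Lemma 3.2], it is continuous into the $M_1$ topology at every measure with no atoms at the times $0,1$ or at the heights $\varepsilon,\infty$. Theorem 3.3 therefore gives $V_n^\varepsilon\xrightarrow{d}V^\varepsilon$, where

$$
V^\varepsilon(t)=\sum_{T_i\le t}\sum_l\frac{A_{il}}{U_i}1_{\{A_{il}>\varepsilon U_i\}}-ct\log(1/\varepsilon).
$$

For $\varepsilon'<\varepsilon$, the difference $V^{\varepsilon'}-V^\varepsilon$ is a centered compound Poisson process. Clusters have fewer than $d$ entries, so its variance at time one is at most $dc\varepsilon$. By Doob's inequality, $V^\varepsilon$ converges uniformly in probability as $\varepsilon\downarrow0$. The limit is a Lévy process with characteristic exponent

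$$
\iint_0^\infty\Bigl(e^{iz|a|/u}-1-iz\sum_l\frac{a_l}{u}1_{\{u\ge a_l\}}\Bigr)\,du\,Q(da).
$$

Replace each indicator by $1_{\{u\ge|a|\}}$ and substitute $x=|a|/u$. The replacement leaves the additional term $-iz\int\sum_l a_l\log(|a|/a_l)\,Q(da)$. Thus the limit of $V^\varepsilon(t)+c_0t$ is the process $V$ of the theorem.

*Small digits.* In view of (4.1), it remains to show that for every $\delta>0$,

$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\mathrm P\Bigl(\sup_t|W_n^\varepsilon(t)|>\delta\Bigr)=0. \tag{4.2}
$$

Let $X_j=\sum_lY_{j,l}1_{\{Y_{j,l}\le\varepsilon n\}}$. Runs that are not long contribute at most $4dN_0$ to $X_0$. Group the long runs by families. By (2.4), a family contributes at most $K\varphi_n(p_F)$. Applying Cauchy–Schwarz within each family, we get

$$
X_0^2\le K\Bigl(N_0^2+\sum_lY_{0,l}^21_{\{Y_{0,l}\le\varepsilon n\}}+D_n\Bigr).
$$

Formula (2.2) and Lemmas 2.1, 3.1 and 3.2 now give $\mathrm EX_0^2\le K\varepsilon n+o(n)$.

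Shao's maximal inequality [23] applies to stationary sequences whose maximal correlation coefficients are summable along the powers of two. It bounds the second moment of the largest of the first $n$ centered partial sums by $Kn$ times the variance, where $K$ depends only on these coefficients. By (B3) we conclude that

$$
\mathrm E\max_{j\le n}\Bigl|\sum_{i<j}(X_i-\mathrm EX_0)\Bigr|^2\le K\varepsilon n^2+o(n^2). \tag{4.3}
$$

The first $n$ runs occupy at most $n$ blocks. Also, $\mathrm EX_0=\bar Nb(\varepsilon n)=O(\log n)$. An incomplete block contributes at most $X_j$ to the sum of the small digits. This is bounded by $\mathrm EX_0$ plus twice the largest partial sum in (4.3).

The difference between centering by blocks and centering by runs is at most

$$
b(\varepsilon n)\Bigl(\max_{j\le n}\Bigl|\sum_{i<j}(N_i-\bar N)\Bigr|+\max_{j<n}N_j\Bigr).
$$

By Lemma 2.1 and the same maximal inequality, this is $O(\sqrt n\log n)$ in probability. Together with (4.3), this proves (4.2) and hence the $M_1$ convergence.

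*The $J_1$ topology.* If $\theta=1$, every cluster is a single point. The atoms of the limit in Theorem 3.3 then have distinct times, and the summation map is continuous there for $J_1$ as well. All the other approximations above were uniform, so $V_n\xrightarrow{d}V$ in $J_1$.

Conversely, $J_1$ convergence implies convergence of the largest jump. By Theorem 3.3, the largest jump of $V_n$ has limiting distribution function $e^{-\theta c/x}$. The largest jump of $V$ has distribution function $e^{-c/x}$. Hence $\theta=1$. ∎

### 4.3. Discussion

#### 4.3.1. The classical laws

Taking $t=1$ gives the analogues of the theorems of Lévy and Khinchin:

$$
\frac{S_n}{n}-c\log n\xrightarrow{d}V(1),
\qquad
\frac{S_n}{n\log n}\longrightarrow c\quad\text{in probability}.
$$

Clustering does not change the Lévy measure, because the digits are positive and their tail index is one. It appears in the drift $\beta$ and in the extremal index $\theta$. We do not compute $c_0$ in closed form.

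#### 4.3.2. The constant $c$

Let $c_{\mathrm{area}}$ be the area Siegel–Veech constant of $\mathcal H$. Thus the mean total area of the cylinders of circumference at most $R$ is $\pi c_{\mathrm{area}}R^2$. Our holonomies lie in a half-plane, so $\int\sum_{C\in F}A(C)\,d\rho=2c_{\mathrm{area}}$. By (3.3),

$$
c=4\chi\,c_{\mathrm{area}}\,\bar\kappa, \tag{4.4}
$$

where $\bar\kappa\in[1,d-1]$ is the area-weighted mean of $(\kappa^++\kappa^-)/2$ under $\rho$.

## 5. Examples

**Example 5.1 (Rotations).** For $d=2$ we have $\bar\kappa=1$, $c_{\mathrm{area}}=3/\pi^2$ and $\chi=\pi^2/(12\log2)$. Formula (4.4) returns Khinchin's constant $c=1/\log2$.

**Example 5.2 (Genus two).** Suppose that a generic surface has $q\ge2$ parallel cylinders. Their homologous cores cut it into $q$ pieces, each with two boundary circles. Every piece contains a zero, and so has positive genus by the Gauss–Bonnet formula. Hence $g\ge q+1$. In genus two, therefore, $\theta=1$ and the convergence holds in $J_1$.

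For the permutation $(4,3,2,1)$ the stratum is $\mathcal H(2)$. The complement of a cylinder in a generic surface is a slit torus. In each transverse direction, one of the three separatrices starts in the cylinder and two start in the torus. By the proof of Lemma 2.3, $\kappa^\pm=3$ if $\sigma$ starts in the cylinder, and $\kappa^\pm=1$ otherwise.

The three choices of $\sigma$ are equally likely. Indeed, the Mautner phenomenon makes the density of $\widetilde m$ invariant under the universal cover of $\mathrm{SL}(2,\mathbb R)$, and a full rotation permutes the three separatrices cyclically. Thus $\bar\kappa=5/3$. Since $c_{\mathrm{area}}=10/(3\pi^2)$ by [12], we obtain

$$
c=\frac{200\,\chi}{9\pi^2}.
$$

**Example 5.3 (Principal strata).** In $\mathcal H(1,\dots,1)$ with $g\ge3$, configurations with two homologous cylinders have positive Siegel–Veech constants [13]. Hence $\theta<1$ for the corresponding Rauzy classes. Their large digits cluster, and $V_n$ converges in $M_1$ but not in $J_1$.
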